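\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}_\theta}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\hB}{h\mathrm{Bord}}
\newcommand{\uB}{\underline{h}\mathrm{Bord}}
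\newcommand{\pb}{{\partial_+}}
\newcommand{\nc}{{\mathrm{nc}}}
\newcommand{\con}{{\mathrm{con}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\widetilde{\pi}_0}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{Surface categories with tangential structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every tangential structure $\theta$ we determine the classifying space of the truncated surface category $\hB_2^\theta$, and that of its subcategory of surfaces with non-positive Euler characteristic, as infinite loop spaces. This extends Steinebrunner's theorems on oriented surfaces. In the first case there is a new factor, built from groups of deck transformations. In the second case the moduli spaces of tropical curves are replaced by spaces of $\theta$-structured graphs. For spin structures and for finite covers these are, rationally, quotients of the curve complex by finite index subgroups of the mapping class group.

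The main tool is a surgery theorem that needs no surgery data: it holds in every labelled cospan category whose objects have duals.
\end{abstract}

\section{Introduction}

Let $\theta\colon B_\theta\to BO(2)$ be a tangential structure, such as an orientation, a spin structure, a principal bundle or a map to a background space. This paper is about the truncated surface category $\hB_2^\theta$ of closed $1$-manifolds with $\theta$-structure and equivalence classes of $\theta$-bordisms. It is the homotopy category of a topological category, whose classifying space is the infinite loop space $\Omega^{\infty-1}MT\theta$ \cite{GMTW,Ngu}. Passing to the homotopy category preserves the fundamental groupoid, so the $1$-type of $B(\hB_2^\theta)$ is
\[
\Pi_\theta:=\tau_{\le1}\Omega^{\infty-1}MT\theta .
\]
The higher homotopy groups are not preserved. Steinebrunner \cite{Ste} computed them for oriented surfaces, and he found that moduli spaces of tropical curves appear once disks and spheres are excluded. We carry out both computations for every $\theta$.

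We assume that $B_\theta$ is connected, since otherwise the category is a restricted product over its components. Put $\pi=\pi_1B_\theta$. An \emph{equivalence} of $\theta$-manifolds is a diffeomorphism together with a homotopy of $\theta$-structures.

\begin{defn}
For a $\theta$-manifold $U$ let $\tp U$ be the $\pi$-set of path components of $U\times_{B_\theta}\widetilde B_\theta$, where $\widetilde B_\theta$ is the universal cover. For a closed connected $\theta$-manifold $W$ let $K_W$ be the group of those automorphisms of $\tp W$ that are induced by self-equivalences of $W$.
\end{defn}

If $H$ is the image of $\pi_1W$ in $\pi$, then $K_W$ is a subgroup of $N_\pi(H)/H$. As in \cite{Ste} we write $\uB_2^\theta$ for the $(2,1)$-category that refines $\hB_2^\theta$ by remembering the permutations of equivalent closed components.

\begin{theorem}\label{A}
For every $\theta$ there are equivalences of infinite loop spaces
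\begin{align*}
B(\uB_2^\theta)&\simeq \Pi_\theta\times Q\Big(\bigvee\nolimits_W\Sigma^2BK_W\Big),\\
B(\hB_2^\theta)&\simeq B(\uB_2^\theta)\times\tau_{\ge3}Q\Big(\bigvee\nolimits_WS^2\Big),
\end{align*}
where $W$ runs over the equivalence classes of closed connected $\theta$-surfaces.
\end{theorem}

\subsection*{The homotopy groups of the structured surface category}

In the oriented case Tillmann \cite{Til} split off the factor $\Pi_\theta=S^1$, and Juer and Tillmann \cite[Conjecture 5.3]{JT} conjectured that this and several related classifying spaces are $1$-types. Steinebrunner proved that $B(\uB_2)\simeq S^1$, so that the oriented conjecture fails only by the factor $\tau_{\ge3}Q(\bigvee S^2)$. His results on weighted cospans also cover oriented surfaces in a simply connected background space. For oriented surfaces with a principal $G$-bundle, $G$ finite, Segovia \cite{Sgv} computed $\pi_0$ and $\pi_1$ and asked about the higher homotopy groups. Theorem \ref{A} gives these groups for every $\theta$.

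\begin{corollary}\label{B}
We have $\pi_2B(\hB_2^\theta)=0$ and
\[
\pi_kB(\hB_2^\theta)\cong\bigoplus\nolimits_W\pi^{\rm st}_{k-2}\big((BK_W)_+\big)\qquad\text{for }k\ge3.
\]
The space $B(\uB_2^\theta)$ is a $1$-type if and only if every $K_W$ is acyclic. The group $\pi$ always occurs among the $K_W$.
\end{corollary}

So $B(\uB_2^\theta)$ is a $1$-type for spin, $r$-spin and framed surfaces. If $\pi$ is finite and non-trivial, then it is a $1$-type rationally but not integrally. For infinite $\pi$ even the rational statement can fail. For example, an oriented surface with a map to $S^1$ is classified by its genus and the divisibility $k\ge0$ of a class in $H^1$, and rotating the target shows that $K_W=\IZ/k$. In this case $\pi_3\otimes\IQ$ is infinite-dimensional.

\subsection*{Surfaces without disks and structured tropical curves}

Let $\hB_2^{\theta,\chi\le0}\subset\hB_2^\theta$ be the wide subcategory of bordisms whose components all have $\chi\le0$. This excludes disks, spheres and projective planes. Its classifying space has two ingredients, both made precise in section \ref{subsec:nodisks}.

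A \emph{stable $\theta$-graph} is a connected graph with at least one edge, whose edges carry $\theta$-circles and whose vertices carry connected $\theta$-surfaces bounded by the adjacent circles, none of them a disk or an annulus. Those that glue to a given closed surface $W$ form a category $\J_W$ under edge contractions and isomorphisms.

Let $\OO$ be the groupoid of $\theta$-circles and isomorphisms in $\hB_2^\theta$. The group $O(2)$ acts on the free loop space $LB\OO$, where a reflection reverses loops and also takes duals. Every component of $(LB\OO)_{hO(2)}$ determines a mapping torus, and we let $T_W$ be the union of the components with mapping torus $W$. It is empty unless $\chi(W)=0$.

\begin{theorem}\label{C}
For every $\theta$ there is an equivalence of infinite loop spaces
\[
B(\uB_2^{\theta,\chi\le0})\simeq\Pi_\theta\times Q\Big(\bigvee\nolimits_{\chi(W)\le0}\Sigma^2(T_W\amalg B\J_W)\Big).
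\]
The space $B(\hB_2^{\theta,\chi\le0})$ is the product of this with $\tau_{\ge3}Q(\bigvee_{\chi(W)\le0}S^2)$.
\end{theorem}

For oriented surfaces $\OO$ is trivial. The torus then contributes $BO(2)$, and a surface of genus $g\ge2$ contributes the category $\J_g$ of stable graphs with at least one edge. This is the formula of \cite{Ste}.

Call $\theta$ \emph{finite} if it lifts to a map $B_\theta\to BSO(2)$ whose homotopy fiber has finite $\pi_1$ and $\pi_2$. Examples are $r$-spin structures, and orientations together with a principal bundle for a finite group. The mapping classes that preserve the structure of $W$ up to homotopy then form a finite index subgroup $\Mod(W)$ of the mapping class group. It acts on the curve complex $\mathrm C(W)$. If $W$ is a torus, a \emph{cusp} of $W$ is a $\Mod(W)$-orbit of isotopy classes of essential simple closed curves $c$. Put $O_c=O(2)$ if some element of $\Mod(W)$ reverses $c$, and $O_c=SO(2)$ otherwise.

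\begin{corollary}\label{D}
For finite $\theta$ the rational homotopy groups of $B(\hB_2^{\theta,\chi\le0})$ in positive degrees are
\[
\IQ\langle\alpha\rangle\ \oplus\bigoplus_{g(W)=1}\widetilde H_{*-2}\Big(\coprod_{\text{cusps }c}BO_c;\IQ\Big)\ \oplus\bigoplus_{g(W)\ge2}\widetilde H_{*-2}\big(\mathrm C(W)/\Mod(W);\IQ\big),\qquad|\alpha|=1.
\]
\end{corollary}

For oriented surfaces $\mathrm C(W)/\Mod(W)$ is the tropical moduli space $\Delta_g$ of \cite{CGP}; see \cite{CMP} for tropical spin curves. New degrees occur already for spin surfaces: the even spin torus has two cusps, which gives a class in $\pi_2$. For surfaces with a complex line bundle, $B\J_W$ is instead a family of Jacobian tori over $B\J_g$, see proposition \ref{prop:jac}.

\subsection*{Labelled cospan categories with duals}

We work with the labelled cospan categories of \cite{Ste}. These are symmetric monoidal categories $\C$ whose objects and morphisms decompose into connected components. Each has a positive boundary subcategory $\C^\pb$ and a $(2,1)$-categorical refinement $\uC$. The key theorem of \cite{Ste} compares the two when $\C$ \emph{admits surgery}. This asks for operations $A\to O\otimes A$ that commute with all connected morphisms. For oriented bordisms they are given by removing a disk, but with $\pi\neq1$ there are many inequivalent ways of doing so. We show that no such operations are needed.

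\begin{theorem}\label{E}
Let $\C$ be a labelled cospan category in which every object has a dual. Then there is a fiber sequence of infinite loop spaces
\[
B(\C^\pb)\longrightarrow B(\uC)\longrightarrow Q\Big(\bigvee\nolimits_W\Sigma^2B\F_W\Big).
\]
Here $W$ runs over the connected endomorphisms of the unit and $\F_W$ is the category of non-trivial factorisations of $W$. Moreover $B\F_W\simeq B\G_W$, where $\G_W$ is the category of $\C$-graphs with composite $W$ from definition \ref{defn:graph}.
\end{theorem}

Neither hypothesis implies the other. However, the bordism and weighted cospan categories to which the theorem is applied in \cite{Ste} all have duals, and so does $\hB_d^\theta$ for every $d\ge1$ and every $\theta$. In particular Theorem \ref{E} confirms the observation in \cite{Ste} that the fiber sequence appears to exist for $\hB_1$, which does not admit surgery. Without any hypothesis the statement is false, see example \ref{ex:counter}. The corresponding results for topological bordism categories are \cite[Theorem 6.1]{GMTW} for $d\ge2$ and \cite{Rap} for $d=1$.

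We compute $B\F_W$ for $\hB_d^\theta$ in all dimensions $d\ge2$. We compute the positive boundary category only for $d=2$.

\subsection*{Outline}

Section \ref{sec:lcc} recalls what we use from \cite{Ste}. Section \ref{sec:surgery} proves the surgery theorem by resolving $\C$ by free categories and studying height functions on graphs. Section \ref{sec:graphs} identifies factorisations with graphs and completes Theorem \ref{E}. Section \ref{sec:theta} proves Theorems \ref{A} and \ref{C} and Corollary \ref{B}. Its main new step is a calculus of fractions for positive boundary $\theta$-surfaces. Section \ref{sec:tropical} proves Corollary \ref{D}.

\section{Labelled cospan categories}\label{sec:lcc}

This section fixes terminology and records some first consequences of having duals.

\subsection{Recollections}

A labelled cospan category \cite[Definition 2.4]{Ste} is a symmetric monoidal category $\C$ with a symmetric monoidal functor $\pi_0$ to the category of finite sets and isomorphism classes of cospans. An object or morphism is \emph{connected} if its set of components is a point. The axioms ensure that every object is a tensor product of connected objects, and that a morphism between such products is the same as a cospan in which each point of the apex is labelled by a connected morphism between the adjacent factors \cite[Lemma 2.8]{Ste}.

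A morphism is \emph{reduced} if each of its components meets the source or the target, and \emph{positive} if each meets the target. The positive morphisms form $\C^\pb$. We call a simplex of the nerve a \emph{chain}. The chains with reduced composite form a simplicial subset $N^\nc_\bullet\C$ containing $N_\bullet\C^\pb$, and all their morphisms are reduced. We write $\uC$ for the $(2,1)$-category called $\mathrm{Csp}(\C)$ in \cite{Ste}, whose $2$-morphisms are the isomorphisms of labelled cospans.

For a connected $W\colon1\to1$, the objects of $\F_W$ are the factorisations $1\xrightarrow{U}M\xrightarrow{V}1$ of $W$ with $M\not\cong1$. Its morphisms are the maps $M\to M'$ that commute with $U$ and $V$. We write $\Sigma^2$ for the unreduced double suspension, so $\Sigma^2\emptyset=S^1$.

\begin{thm}[Steinebrunner]\label{thm:St}
Let $\C$ be a labelled cospan category with $B\C$ group-like.
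\begin{itemize}
\item[(a)] There is a fiber sequence of infinite loop spaces $|N^\nc_\bullet\C|\to B\uC\to Q(\bigvee_W\Sigma^2B\F_W)$.
\item[(b)] There is a fiber sequence of infinite loop spaces $\tau_{\ge2}Q(\bigvee_WS^1)\to B\uC\to B\C$, whose first map factors through $Q(\bigvee_WS^1)$.
\item[(c)] The space $|N^\nc_\bullet\C|$ is invariant under equivalences of labelled cospan categories. Replacing the sets of chains by the groupoids of chains and natural isomorphisms changes neither its homotopy type nor that of a nerve.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem 3.4]{Ste} and part (b) is \cite[Proposition 3.1]{Ste}. Part (c) is \cite[Lemma 3.9]{Ste} together with \cite[Corollary 3.29]{Ste}, applied as in \cite[Lemma 3.31]{Ste}.

\subsection{Duals}

We say that $\C$ \emph{has duals} if every object $M$ has a dual $\overline M$.

\begin{lem}\label{lem:duals}
Suppose that $\C$ has duals. If $x$ is connected, then so are $\overline x$, the evaluation and the coevaluation. Duality gives bijections $\Hom^\con(M,N)\cong\Hom^\con(1,\overline M\otimes N)$ on connected morphisms. The spaces $B\C^\pb$, $|N_\bullet^\nc\C|$ and $B\C$ are group-like.
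\end{lem}
\begin{proof}
The functor $\pi_0$ preserves duality data, and such data are unique up to isomorphism. The invertible cospans are the bijections, and a point is self-dual through connected cospans. This gives the first claim. Dualising a cospan does not change its apex, which gives the second. The third holds because the coevaluation $1\to\overline M\otimes M$ is positive.
\end{proof}

\begin{ex}
The categories $\hB_d^\theta$ and $\hB_2^{\theta,\chi\le0}$ are labelled cospan categories \cite[Examples 2.6 and 2.7]{Ste}. They have duals, with cylinders as evaluation and coevaluation.
\end{ex}

\begin{ex}\label{ex:counter}
Let $\C$ be the free symmetric monoidal category on morphisms $u\colon1\to x$ and $e\colon x\to1$. Then $\C^\pb$ has an initial object, the only connected endomorphism of $1$ is $eu$, and $\F_{eu}$ is a point. But counting the copies of $e$ gives a functor $\uC\to\IZ$ that is non-zero on the loop $eu$. So the sequence in Theorem \ref{E} is not a fiber sequence for this $\C$, although all its terms are group-like.
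\end{ex}

\section{The surgery theorem}\label{sec:surgery}

The goal of this section is the following result.

\begin{thm}[Surgery theorem]\label{thm:surgery}
If $\C$ has duals, then the inclusion $B\C^\pb\to|N_\bullet^\nc\C|$ is an equivalence.
\end{thm}

We first reduce to the case where the morphisms of $\C$ are graphs. We then filter the associated spectra. The filtration quotients are described by polyhedra of height functions, whose cohomology can be read off.

\subsection{Reduction to free categories}

Choose a set of connected objects $x$ meeting every isomorphism class of connected objects, and a dual $\overline x$ of each. We treat all the $x$ and $\overline x$ as distinct letters. By theorem \ref{thm:St}(c) we may assume that $\C$ is strict monoidal and that its objects are the words in these letters.

Let $\mathbf L$ be the category of all strict labelled cospan categories with these objects, in which the letters are connected and a duality between each $x$ and $\overline x$ has been chosen. Morphisms of $\mathbf L$ preserve all of this strictly. For $\mathcal D\in\mathbf L$ consider the family of sets
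\[
R\mathcal D=\big(\Hom^\con_{\mathcal D}(1,w)\big)_w ,
\]
indexed by the \emph{non-empty} words $w$.

The functor $R$ has a left adjoint $F$. For a family $\V$, the category $F(\V)$ is the free compact closed category on the objects $x$ and on a morphism $1\to w$ for each element of $\V(w)$. It is described by the usual string calculus \cite{KL,Sel}. A morphism is an isomorphism class of finite graphs whose open ends are the letters of the source and the target. The strands are oriented and coloured by the objects $x$. Each vertex is labelled by an element of some $\V(w)$, and its half-edges are identified with the letters of $w$. Arcs and circles without vertices are allowed. Taking components makes $F(\V)$ a labelled cospan category. The functor $F(\V)\to\mathcal D$ induced by a map $\V\to R\mathcal D$ commutes with $\pi_0$, because it does so on generators by lemma \ref{lem:duals}.

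\begin{lem}
It suffices to prove theorem \ref{thm:surgery} for the categories $F(\V)$.
\end{lem}
\begin{proof}
Let $\C_p=(FR)^{p+1}\C$ be the standard simplicial resolution of $\C$. Each augmented simplicial set $R\C_\bullet(w)\to R\C(w)$ has an extra degeneracy, so it is a weak equivalence.

For $\mathcal D\in\mathbf L$, sort the elements of $N_n^\nc\mathcal D$ by their objects and their underlying cospans. The condition on these cospans does not involve $\mathcal D$, and it forces them to be reduced. By unique decomposition and lemma \ref{lem:duals}, this writes $N_n^\nc\mathcal D$ as a coproduct of finite products of the sets $R\mathcal D(w)$, naturally in $\mathcal D$. Hence $N_n^\nc\C_\bullet\to N_n^\nc\C$ is a weak equivalence for each $n$. The same holds for $N_n\C_\bullet^\pb\to N_n\C^\pb$. So the inclusion for $\C$ is equivalent to the realization of the inclusions for the $\C_p$.
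\end{proof}

\subsection{The weight filtration}

For the rest of the section let $\C=F(\V)$. A chain $M_0\xrightarrow{W_1}\cdots\xrightarrow{W_n}M_n$ is a graph cut into \emph{slabs} $W_1,\dots,W_n$. Let $X_n$ be the groupoid of chains with reduced composite, and let $X_n^+\subset X_n$ consist of the chains of positive morphisms. The isomorphisms of $\C$ are the permutations of letters. So $X_n$ and $X_n^+$ are the free symmetric monoidal groupoids on their \emph{connected} chains, meaning those with connected composite.

Write $b(-)$ for the connective spectrum associated with an $E_\infty$-space or a symmetric monoidal groupoid. It commutes with realizations and filtered colimits. It sends the free symmetric monoidal groupoid on a groupoid $\mathcal K$ to $\Sigma_+^\infty B\mathcal K$ \cite{Seg}. By theorem \ref{thm:St}(c) and lemma \ref{lem:duals} it suffices to show that
\begin{equation}\label{eq:spectra}
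|bX_\bullet^+|\longrightarrow|bX_\bullet|
\end{equation}
is an equivalence.

\begin{defn}
Consider a connected chain in $X_n$. A \emph{cap} is a component of some slab that is an arc without vertices and has both ends incoming. Mark a point on each cap. The marked points and the vertices are the \emph{nodes} of the chain.

If there is a node, then the nodes divide the composite graph into \emph{edges}, which run from a node to a node, and \emph{legs}, which run from a node to $M_0$ or $M_n$. There is at least one leg, as the composite is reduced. The \emph{skeleton} is the composite graph with its labels and marked points, where we forget how the legs are attached to $M_0$ and $M_n$. The \emph{weight} is the number of nodes plus the number of edges. A chain without nodes has weight $0$.
\end{defn}

\begin{lem}\label{lem:weight}
Apply a face or degeneracy operator to a connected chain of weight $k$. The weights of the components of the result add up to at most $k$. If they add up to $k\ge1$, then one component has canonically the same skeleton as the original chain, and the others have weight $0$.
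\end{lem}
\begin{proof}
Degeneracies change neither the composite nor the caps. An inner face does not change the composite, and each of its caps contains a cap of the original chain. So it amounts to erasing some marked points. Erasing one removes a node and does not increase the number of edges.

An outer face deletes a slab and keeps the caps of the other slabs. So every node or edge of the result is a node or edge of the original chain. If none of them is lost, then they still lie in one component, and the legs have only been shortened.
\end{proof}

For a skeleton $G$, let $Z_n(G)$ consist of a base point together with the isomorphism classes of connected chains in $X_n$ whose skeleton is identified with $G$. By lemma \ref{lem:weight} this is a pointed simplicial set: an operator sends a chain to the component of the same weight, or to the base point if there is none. The positive chains form a pointed simplicial subset $Z_\bullet^+(G)$.

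\begin{lem}\label{lem:graded}
If $Z^+_\bullet(G)\to Z_\bullet(G)$ is a homology equivalence for every skeleton $G$, then \eqref{eq:spectra} is an equivalence.
\end{lem}
\begin{proof}
Let $\Fil_kX_n$ consist of the chains whose components all have weight at most $k$. This is an exhaustive filtration by simplicial symmetric monoidal subgroupoids. A chain without vertices and caps is positive, so $\Fil_0X^+_\bullet=\Fil_0X_\bullet$.

For $k\ge1$ let $\Gr_kX_n$ consist of the chains whose components all have weight exactly $k$. Let the simplicial operators act as in $X_\bullet$, followed by deleting the components of lower weight. By lemma \ref{lem:weight} we get maps of simplicial symmetric monoidal groupoids
\[
\Fil_{k-1}X_\bullet\longrightarrow\Fil_kX_\bullet\longrightarrow\Gr_kX_\bullet
\]
with trivial composite. In each degree the middle term is equivalent to the product of the outer two, so applying $b$ gives a cofiber sequence.

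The chains in $\Gr_kX_\bullet$ that are connected or empty form a pointed simplicial subgroupoid $Z_\bullet$, and $\Sigma^\infty BZ_n\to b\Gr_kX_n$ is an equivalence for every $n$. A chain has no non-trivial automorphism that fixes its skeleton. Indeed, a letter of $M_i$ is a point on an oriented edge or leg, and it is determined by its position in the order along it. Therefore
\[
|b\Gr_kX_\bullet|\simeq\bigvee\nolimits_G\Sigma^\infty|Z_\bullet(G)|_{h\Aut(G)},
\]
where $G$ runs over the isomorphism classes of skeleta of weight $k$. All of this restricts to positive chains, and the lemma follows by induction on $k$.
\end{proof}

\subsection{Spaces of height functions}

Fix a skeleton $G$, with set of nodes $V$, set of edges $E$ and set of legs $L\neq\emptyset$. We refer to the marked points as caps. Given a chain in $Z_n(G)$, let $h(v)$ be the index of the slab containing the node $v$. For $e\in E\amalg L$ let $m(e)$ be the least index of a slab that $e$ meets, except that $m(e)=0$ if $e$ is a leg ending on $M_0$. With $N=n+1$ these numbers satisfy
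\begin{equation}\label{eq:ineq}
\begin{aligned}
&0<h(v)<N &&\text{for } v\in V,\\
&0\le m(e) &&\text{for } e\in E\amalg L,\text{ strictly if } e\in E,\\
&m(e)\le h(v) &&\text{if } e \text{ ends at } v,\text{ strictly if } v \text{ is a cap.}
\end{aligned}
\end{equation}
Call $e$ \emph{tight} if $m(e)$ equals the minimum of $h$ on the nodes at which $e$ ends. Call $(h,m)$ \emph{positive} if $G$ has no caps and every vertex can be joined to a vertex with a tight leg by a path of tight edges along which $h$ weakly increases. The path may be constant.

\begin{lem}\label{lem:polyhedra}
Let $Y$ be the space of real solutions of \eqref{eq:ineq} with $N=1$, and let $Y^+\subset Y$ be the closed subspace of positive solutions. Then $|Z_\bullet(G)|$ and $|Z_\bullet^+(G)|$ are the one-point compactifications of $Y$ and $Y^+$.
\end{lem}
\begin{proof}
As one travels along an edge or a leg $e$, the index of the slab changes in steps of $\pm1$. It has no interior local maximum, since that would be a further cap. So it descends to $m(e)$ and then ascends, where either part may be empty. A leg with $m(e)=0$ only descends, and any other leg goes on to $M_n$. Hence the chain is determined by $(h,m)$. Conversely, cutting $G$ according to this rule realizes every integer solution of \eqref{eq:ineq}.

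Identify $(\Delta^1)_n$ with $\{0,\dots,n+1\}$, so that $d_i$ merges $i$ with $i+1$ and $s_i$ omits $i+1$. If an operator preserves the skeleton, then it acts on $(h,m)$ coordinatewise. An inner face loses a cap exactly when it creates an equality $m(e)=h(v)$ at a cap. An outer face loses a node or an edge exactly when it moves some $h(v)$ to an end of the range, or moves $m(e)$ to $0$ for some edge $e$. Thus $Z_\bullet(G)=A/A'$, where $A\subset(\Delta^1)^{V\amalg E\amalg L}$ is defined by the weak forms of \eqref{eq:ineq}, and $A'\subset A$ is the part where one of the strict inequalities fails. Realizing gives the claim about $Y$.

A chain with a cap is not positive. If there are no caps, then the components of a slab that contain no vertex are automatically positive. Any other component of the slab $W_i$ consists of vertices of height $i$ joined by tight edges. It meets $M_i$ exactly when one of these vertices has a tight leg, or a tight edge to a higher vertex. By downward induction on $i$, the chain is positive if and only if $(h,m)$ is. This condition involves only the order relations among the coordinates, so it also describes the realization.
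\end{proof}

The next proposition, with lemmas \ref{lem:graded} and \ref{lem:polyhedra}, completes the proof of theorem \ref{thm:surgery}.

\begin{prop}
The restriction $H_c^*(Y;\IZ)\to H_c^*(Y^+;\IZ)$ is an isomorphism.
\end{prop}
\begin{proof}
We repeatedly use that the product of a locally compact space with a half-open interval has $H_c^*=0$.

\emph{Suppose that $G$ has a cap.} Then $Y^+$ is empty and we must show that $H_c^*(Y)=0$. If some cap $c$ has a leg $e$, then the coordinate $m(e)/h(c)$ splits off a factor $[0,1)$. Otherwise the legs are attached to vertices, and since $G$ is connected, some cap $c$ is joined to a vertex $v$ by an edge $e$. Let $e'$ be the other edge at $c$. The only conditions involving $m(e)$ or $h(c)$ are
\[
0<m(e)\le h(v),\qquad\max(m(e),m(e'))<h(c)<1 .
\]
Rescaling first $m(e)$ and then $h(c)$ splits off a factor $(0,1]\times(0,1)$.

\emph{Suppose that $G$ has no cap.} Divide each $m(e)$ by the minimum of $h$ on its ends. This identifies $Y$ with $(0,1)^V\times(0,1]^E\times[0,1]^L$, and $e$ is tight when its coordinate is $1$. Stratify by the set $T\subset E\amalg L$ of tight edges and legs. The strata of $Y$ and $Y^+$ are the products of
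\[
(0,1)^{E\setminus T}\times[0,1)^{L\setminus T}
\]
with $(0,1)^V$ and with a closed subset $H_T\subset(0,1)^V$, respectively. If $L\not\subset T$, then both strata have $H_c^*=0$. We may therefore replace $Y$ and $Y^+$ by the closed subspaces $Y_L$ and $Y_L^+$ on which all legs are tight.

If every vertex has a leg, then $Y_L^+=Y_L$ and we are done. Otherwise $G$ has an edge, so $Y_L=(0,1)^V\times(0,1]^E$ has $H_c^*=0$. It remains to show that $H_c^*(H_T)=0$ for all $T\supset L$.

Identify $(0,1)$ with $\IR$ as ordered spaces, and let $\delta\in\IR^V$ be the indicator function of the vertices without legs. Let $h\in H_T$. Then $h-s\delta\in H_T$ for all $s\ge0$, because the increasing paths may be stopped at the first vertex that has a leg. For large $s$ we have $h+s\delta\notin H_T$, because the vertices without legs are then higher than all the others. As $H_T$ is closed, every fiber of $H_T\to\IR^V/\IR\delta$ is empty or a closed half-line. The Leray spectral sequence with compact supports gives $H_c^*(H_T)=0$.
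\end{proof}

\section{Factorisation categories and decorated graphs}\label{sec:graphs}

In this section $\C$ is a labelled cospan category with duals, and we describe $B\F_W$ in terms of undirected graphs. The zig-zag through subsets of graphs is the one introduced in \cite[Section 5]{Ste} for oriented surfaces. Allowing subdivisions as well as contractions makes it work without any stability condition.

\subsection{The category of graphs}

A \emph{$\C$-graph} $G$ is a finite connected graph with at least one edge, together with
\begin{itemize}
\item a connected object $x_h$ for each half-edge $h$,
\item a perfect pairing $p_e\colon x_h\otimes x_{h'}\to1$ for each edge $e=\{h,h'\}$, and
\item a connected morphism $f_v\colon1\to\bigotimes_{h\text{ at }v}x_h$ for each vertex $v$.
\end{itemize}
An isomorphism of $\C$-graphs consists of an isomorphism of graphs and isomorphisms of the objects $x_h$, compatible with the $p_e$ and the $f_v$. The \emph{composite} of $G$ is the connected morphism $(\bigotimes p_e)\circ(\bigotimes f_v)\colon1\to1$.

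Let $P$ be a non-empty finite set of interior points of edges of $G$. We define a $\C$-graph $G/P$ with the same composite. Its edges are the points of $P$, and each carries a copy of the labels of the edge on which it lies. Its vertices are the components of $|G|\setminus P$. A component that contains vertices is labelled by the product of their labels, followed by the pairings of the edges it contains entirely. A component that is an interval in an edge $e$ is labelled by the coevaluation belonging to $p_e$. So $G/P$ arises by contracting the edges that miss $P$ and subdividing those that meet $P$ more than once.

\begin{defn}\label{defn:graph}
The objects of $\G_W$ are the $\C$-graphs with composite $W$. A morphism $G\to G'$ is an isotopy class of sets $P\subset|G|$ as above, together with an isomorphism $G/P\cong G'$.
\end{defn}

Isotopies fix the vertices throughout. To compose $P$ with $P'\subset|G/P|$, replace each $p\in P$ by the points of $P'$ on the edge $p$, keeping their order. This gives a set $P''\subset|G|$, and the triangle identities identify $(G/P)/P'$ with $G/P''$.

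\subsection{From graphs to factorisations}

A closed subset $\emptyset\ne U\subsetneq|G|$ is \emph{admissible} if it has no isolated points and its frontier $\partial U$ is a finite set without vertices. Let $\Sub(G)$ be the category whose $n$-simplices are the isotopy classes of sequences $U_0\subset\dots\subset U_n$ of admissible subsets, each contained in the interior of the next. Identities are given by slight thickenings. The following is \cite[Lemma 5.14]{Ste}, with a shorter proof.

\begin{lem}\label{lem:sub}
The space $B\Sub(G)$ is contractible.
\end{lem}
\begin{proof}
Fix a half-edge at a vertex $v$. Given $U_0\subset\dots\subset U_n$, choose nested closed intervals $I_0\subset\dots\subset I_n$ in the interior of this half-edge, closer to $v$ than all points of the $\partial U_i$. The set $U_i\cup I_i$ equals $U_i$ if $v\in U_i$ and misses $v$ otherwise, so it is admissible. This defines a functor $U\mapsto U\cup I$. The inclusions $U\subset U\cup I\supset I$ are natural transformations that connect the identity to a constant functor.
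\end{proof}

\begin{prop}\label{prop:graphs}
There is an equivalence $B\F_W\simeq B\G_W$.
\end{prop}
\begin{proof}
There is a map $|G|\to|G/P|$ that stretches a short interval around each $p\in P$ over the edge $p$ and sends everything else to vertices. Taking preimages makes $\Sub$ a contravariant functor on $\G_W$. Let $\mathcal E_n$ be the category of pairs $(G,U_\bullet)$ with $U_\bullet\in N_n\Sub(G)$. By \cite{Tho} and lemma \ref{lem:sub},
\[
|B\mathcal E_\bullet|\simeq\operatorname*{hocolim}_{G}B\Sub(G)\simeq B\G_W .
\]

Let $(G,U_\bullet)\in\mathcal E_n$ and put $P=\bigcup_i\partial U_i$. The vertices of $G/P$ fall into $n+2$ levels, and the edges in $\partial U_i$ run from level $i$ to level $i+1$. Let $M_i$ be the tensor product of the labels of their lower halves. Use the pairings to turn the upper halves into inputs of the vertices at which they end. Tensoring the vertex labels in each level now gives a chain
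\[
1\to M_0\to\dots\to M_n\to1
\]
with composite $W$. Omitting $U_i$ contracts the edges in $\partial U_i$, which composes two adjacent morphisms. Repeating $U_i$ inserts an identity. Morphisms of $\mathcal E_n$ induce isomorphisms of $G/P$. So we obtain a map of simplicial categories $\mathcal E_\bullet\to\mathcal N_\bullet$, where $\mathcal N_n$ is the groupoid of $n$-simplices of $\F_W$. By theorem \ref{thm:St}(c) it suffices to show that each $B\mathcal E_n\to B\mathcal N_n$ is an equivalence.

Let $\mathcal L_n\subset\mathcal E_n$ be the full subcategory on the pairs for which $P$ meets each edge exactly once. Any morphism from $(G,U_\bullet)$ to an object of $\mathcal L_n$ is given by the set $P$ followed by an isomorphism. Hence $\mathcal L_n$ is a groupoid, and $G\mapsto G/P$ is left adjoint to its inclusion.

Finally, $\mathcal L_n\to\mathcal N_n$ is an equivalence of groupoids. To invert it, decompose the objects and morphisms of a chain into connected ones, and choose a dual for each connected factor of each $M_i$. The morphisms of the chain are reduced, since $W$ is connected and $M_i\not\cong1$. So the decomposition is unique up to unique isomorphism, and so is the choice of duals.
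\end{proof}

Theorem \ref{E} follows from theorem \ref{thm:St}(a), theorem \ref{thm:surgery} and proposition \ref{prop:graphs}.

\section{Bordisms with tangential structure}\label{sec:theta}

We now compute the outer terms of Theorem \ref{E} for $\theta$-surfaces. In the first two subsections $\theta\colon B_\theta\to BO(d)$ may have any dimension $d\ge2$. A $\theta$-structure on $U$ is a bundle map $TU\to\theta^*\gamma_d$.

\subsection{Removing disks}

Fix a $\theta$-structure on the disk that covers the constant map to the base point. This gives a bordism $D\colon\emptyset\to O$ with $\tp D=\pi$.

\begin{lem}\label{lem:disks}
Let $U\colon M\to N$ be a $\theta$-bordism, and let $a\colon A\to\tp U$ be a map from a finite set. There is a $\theta$-bordism $U_a\colon M\amalg(A\times O)\to N$ and an equivalence $U_a\cup(A\times D)\simeq U$ relative to the boundary, such that $\tp(A\times D)=A\times\pi\to\tp U$ is the equivariant extension of $a$. This property determines $U_a$ as a morphism of $\hB_d^\theta$.
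\end{lem}
\begin{proof}
A $\theta$-embedding of $A\times D$ in $U$ is an embedding into the interior together with a homotopy from the pulled back structure to the given one. Extend this homotopy over $U$, relative to $\partial U$, and remove the open disks. This gives a bordism and an equivalence as in the statement, for some $a$, and every such pair arises in this way. By isotopy and homotopy extension, the resulting morphism depends only on the path component of the $\theta$-embedding. So we must show that these components correspond bijectively to the maps $a$.

For one disk, the space of $\theta$-embeddings is equivalent to the homotopy fiber of the map of frame bundles $\mathrm{Fr}(TU)\to\mathrm{Fr}(\theta^*\gamma_d)$. This is the homotopy fiber $\Phi$ of $U\to B_\theta$, and $\pi_0\Phi=\tp U$. In general it is equivalent to the pullback of the fibration $\Phi^A\to U^A$ to the configuration space. As $d\ge2$, the inclusion of the configuration space in $U^A$ is bijective on $\pi_0$ and surjective on $\pi_1$. So the pullback has the same components as $\Phi^A$.
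\end{proof}

By uniqueness, removing disks commutes with gluing bordisms, and filling some of the disks back in restricts $a$ to a subset of $A$. We use this without further comment.

\subsection{The factorisation categories}

\begin{prop}\label{prop:FW}
For a closed connected $\theta$-manifold $W$ of dimension $d\ge2$, the factorisation category in $\hB_d^\theta$ satisfies $B\F_W\simeq BK_W$.
\end{prop}
\begin{proof}
If $U$ has no closed components, then $\tp U$ is a quotient of $\tp\partial U$, and this quotient depends only on the morphism that $U$ represents. So an object $x=(M,U,V)$ of $\F_W$ has well-defined $\pi$-sets $\tp U$ and $\tp x:=\tp(U\cup_MV)$. A morphism $X\colon x\to x'$ induces a map $\tp U\to\tp U'$ and a bijection $\tp x\cong\tp(U\cup X\cup V')\cong\tp x'$.

A \emph{marking} of $x$ is a bijection $\mu\colon\tp x\to\tp W$ induced by an equivalence $U\cup_MV\simeq W$. The markings of $x$ form a $K_W$-torsor, and morphisms carry markings to markings. Hence the category $\widetilde\F$ of marked objects gives a principal $K_W$-covering $B\widetilde\F\to B\F_W$. We show that $B\widetilde\F$ is contractible by adapting the argument of \cite[Lemma 3.62]{Ste}.

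For a non-empty set $S$ let $\Inj_S$ be the category of non-empty finite sets over $S$ and injections over $S$. For any $s\in S$, the natural maps $A\to A\amalg\{s\}\leftarrow\{s\}$ show that $B\Inj_S$ is contractible. Let $\F'$ be the Grothendieck construction of the functor $(M,U,V,\mu)\mapsto\Inj_{\tp U}$ on $\widetilde\F$. The projection $p\colon\F'\to\widetilde\F$ is then an equivalence on classifying spaces.

Define a functor $\Inj_{\tp W}\to\widetilde\F$ by sending $c\colon A\to\tp W$ to the factorisation
\[
\emptyset\xrightarrow{A\times D}A\times O\xrightarrow{W_c}\emptyset ,
\]
with the marking determined by $c$. An injection $A\to A'$ is sent to $\id_{A\times O}\amalg((A'\setminus A)\times D)$. Let $q\colon\F'\to\widetilde\F$ be the composite of this functor with $(x,\mu,a)\mapsto\mu a$. It is null-homotopic, because it factors through $\Inj_{\tp W}$.

The bordisms $U_a\colon A\times O\to M$ define a natural transformation $q\Rightarrow p$. Indeed, lemma \ref{lem:disks} gives $U_a\circ(A\times D)=U$. It also gives $V\circ U_a=W_{\mu a}$, because $\mu$ is induced by an equivalence. The two markings agree on $A\times\pi$, so $U_a$ is a morphism in $\widetilde\F$. For a morphism $(X,A\to A')$ of $\F'$, both ways around the naturality square are obtained from $U'$ by removing disks according to $A\to\tp U'$, so they are equal. Thus the equivalence $Bp$ is null-homotopic, and $B\widetilde\F$ is contractible.
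\end{proof}

\begin{cor}\label{cor:alld}
For all $d\ge2$ and all $\theta$ there is a fiber sequence of infinite loop spaces
\[
B(\hB_d^{\theta,\pb})\longrightarrow B(\uB_d^\theta)\longrightarrow Q\Big(\bigvee\nolimits_W\Sigma^2BK_W\Big).
\]
\end{cor}

\subsection{The positive boundary subcategory}

From now on $d=2$. Write $\PP$ and $\PP^{\chi\le0}$ for the positive boundary subcategories of $\hB_2^\theta$ and $\hB_2^{\theta,\chi\le0}$.

\begin{prop}\label{prop:positive}
The space $B\PP$ is a $1$-type, and the inclusion $B\PP^{\chi\le0}\to B\PP$ is an equivalence.
\end{prop}

For oriented surfaces this is due to Tillmann \cite{Til} and Steinebrunner \cite{Ste}, who retract the category onto a single object. That argument uses that a connected bordism is determined by its boundary and an additive invariant. We establish a calculus of fractions instead. The idea of adding handles to correct monodromy is familiar from the stable classification of covers of surfaces \cite{Liv,DT}.

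Let $\HH\subset\PP^{\chi\le0}$ be the subcategory of bordisms in which every component meets both the source and the target. Up to isomorphism, these are the bordisms obtained from $M\times I$ by attaching $1$-handles along disjoint intervals. Every positive bordism is a composite of isomorphisms, single $0$-handles and single $1$-handles.

We need to describe $\theta$-structures on $1$-handles. Let $B'_\theta\to B_\theta$ be the bundle of non-zero vectors $v$ in $\theta^*\gamma_2$. The velocity of an embedded arc in a $\theta$-surface gives a path in $B'_\theta$, and the normal bundle of the arc is the pullback of the line bundle $\theta^*\gamma_2/\langle v\rangle$. So a tubular neighbourhood of the arc with its $\theta$-structure is determined, relative to its ends, by the homotopy class of this path. Conversely, take two boundary points of a $\theta$-surface and a path in $B'_\theta$ from the outward normal at the first to the inward normal at the second. The same line bundle defines a $1$-handle with $\theta$-structure, attached at these points, whose core gives this path. The fibers of $B'_\theta$ are connected, so the core can be made to follow any path in $B_\theta$. In particular every non-empty object is the source of a connected morphism in $\HH$.

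\begin{lem}\label{lem:ore}
For $f\colon M\to N$ and $g\colon M\to N'$ in $\PP$ there are $f',g'$ in $\PP$ with $g'f=f'g$. The same holds in $\PP^{\chi\le0}$.
\end{lem}
\begin{proof}
Each of $f$ and $g$ is the disjoint union of some components with empty source and of a cylinder $M\times I$ with $1$-handles attached. We may assume that the $\theta$-structure on $M\times I$ is constant, and that the attaching intervals for $f$ are disjoint from those for $g$. Attach both sets of handles to one cylinder and add the remaining components of both bordisms. The result factors through $f$ and through $g$. The complement of either consists of a morphism of $\HH$ and some components of the other.
\end{proof}

\begin{lem}\label{lem:move}
Let $f,g\colon M\to N$ be positive, and let $a\colon A\to\tp f$ and $b\colon A\to\tp g$ be maps from a finite set. There are $t\colon N\to N'$ in $\HH$ and $c\colon A\to\tp N'$ such that
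\[
t\circ f_a=(\id_{N'})_c\circ(tf\amalg\id_{A\times O})\qquad\text{and}\qquad t\circ g_b=(\id_{N'})_c\circ(tg\amalg\id_{A\times O}).
\]
\end{lem}
\begin{proof}
By positivity, $a(i)$ and $b(i)$ lift to $\tp N$ for each $i\in A$. Represent all the lifts by points of $N\times_{B_\theta}\widetilde B_\theta$ that lie over distinct points of $N$. For each $i$, join the images of its two points by a path in $\widetilde B_\theta$, and attach a $1$-handle to $N\times I$ whose core follows this path. Let $t$ be the resulting bordism. The two lifts now have the same image in $\tp t$, and this image lifts to some $c(i)\in\tp N'$. So $c$ and $a$ agree in $\tp(tf)$, while $c$ and $b$ agree in $\tp(tg)$. Now apply lemma \ref{lem:disks}.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $s\colon L\to M$ and $f,g\colon M\to N$ be positive with $fs=gs$. Then $tf=tg$ for some $t$ in $\HH$.
\end{lem}
\begin{proof}
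If the statement holds for $s_1$ and for $s_2$, then it holds for $s_2s_1$. So we may assume that $s$ is a single handle.

Suppose that $s$ is a $0$-handle. As $B_\theta$ is connected, we may assume after an isomorphism of $M$ that $s=\id_L\amalg D$. Then $f=(fs)_a$ and $g=(gs)_b$ for some $a\in\tp(fs)$ and $b\in\tp(gs)$. Lemma \ref{lem:move}, applied to $fs$ and $gs$, gives
\[
tf=(\id_{N'})_c\circ(tfs\amalg\id_O)=(\id_{N'})_c\circ(tgs\amalg\id_O)=tg .
\]

Suppose that $s$ is a $1$-handle. Seen from its target, $s$ is a regular neighbourhood of the union of $M$ and an arc $\kappa$ with end points $p,q\in M$. Remove two disks from $M\times I$, according to some $a\colon\{1,2\}\to\tp M$, in such a way that $(p,1)$ and $(q,1)$ can be joined to the two new circles by disjoint arcs. Connect the far ends of these arcs by a $1$-handle. This gives a bordism
\[
u=\big((\id_M)_a\amalg\id_Y\big)\circ(\id_M\amalg r)\colon M\to M\amalg Y ,
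\]
where $r\colon\emptyset\to O\amalg O\amalg Y$ is a pair of pants. The two arcs and the core of the handle form an arc in $u$ from $(p,1)$ to $(q,1)$. We are free to choose the path in $B'_\theta$ belonging to the handle, and we choose it so that the path of the whole arc is homotopic to that of $\kappa$. A regular neighbourhood of the union of this arc with $M\amalg Y$ is then $s\amalg\id_Y$. So $u=(s\amalg\id_Y)\circ v$ for some $v$ in $\hB_2^\theta$, and hence
\begin{equation}\label{eq:u}
(f\amalg\id_Y)\circ u=(g\amalg\id_Y)\circ u .
\end{equation}
Apply lemma \ref{lem:move} to the images of $a$ in $\tp f$ and $\tp g$ to obtain $t$ and $c$. The bordism $t'=((\id_{N'})_c\amalg\id_Y)\circ(\id_{N'}\amalg r)$ lies in $\HH$, and
\[
(tf\amalg\id_Y)\circ u=(tf_a\amalg\id_Y)\circ(\id_M\amalg r)=t'tf .
\]
The same identity holds for $g$, with the same $t'$. So \eqref{eq:u} gives $t'tf=t'tg$.
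\end{proof}

\begin{proof}[Proof of proposition \ref{prop:positive}]
Let $\mathcal A$ be $\PP$ or $\PP^{\chi\le0}$, and let $\lambda\colon\mathcal A\to\mathcal A[\mathcal A^{-1}]$ be its localisation to a groupoid. By lemmas \ref{lem:ore} and \ref{lem:cancel}, the class of all morphisms of $\mathcal A$ admits a calculus of left fractions \cite[Chapter I]{GZ}. So every morphism of the groupoid has the form $g^{-1}f$, and $\lambda f=\lambda g$ if and only if $tf=tg$ for some $t$. These two facts say that the comma categories $x/\lambda$ are filtered. By Quillen's Theorem A, $B\lambda$ is an equivalence, so $B\mathcal A$ is a $1$-type.

It remains to compare the two groupoids. They have the same objects, and in both of them $\emptyset$ is isomorphic to a non-empty object via an annulus. So we may restrict to non-empty objects. If $f$ is positive with non-empty source and $t\in\HH$ is connected, then $tf$ is connected and lies in $\HH$. Writing $g^{-1}f=(tg)^{-1}(tf)$ shows that the functor between the groupoids is full. If $f,g\in\PP^{\chi\le0}$ and $t_0f=t_0g$ for some $t_0\in\PP$, then in the same way $t_0$ can be replaced by a morphism of $\HH$. So the functor is injective on automorphism groups, and hence an equivalence.
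\end{proof}

\subsection{Surfaces without disks}\label{subsec:nodisks}

Let $\C=\hB_2^{\theta,\chi\le0}$. A \emph{stable $\theta$-graph} is a $\C$-graph in which no vertex is labelled by an annulus, and $\J_W\subset\G_W$ is the full subcategory on these. Subdividing an edge creates an annulus, so the morphisms of $\J_W$ are contractions followed by isomorphisms.

\begin{prop}\label{prop:stable}
For $\C=\hB_2^{\theta,\chi\le0}$ we have $B\G_W\simeq T_W\amalg B\J_W$, and this space is non-empty.
\end{prop}
\begin{proof}
If pieces with $\chi\le0$ glue to an annulus, then they are orientable and have $\chi=0$, so they are annuli. Conversely, a connected surface with boundary that is glued from annuli is an annulus. Hence $\G_W=\G^{\rm ann}_W\amalg\G'_W$, where $\G_W^{\rm ann}$ consists of the graphs whose vertices are all annuli.

A $\theta$-annulus is a path of $\theta$-structures on the circle, so it is an isomorphism. An annulus vertex is therefore labelled by a perfect copairing, and it can be erased by composing this copairing with the two adjacent pairings. For $G\in\G'_W$, erasing all annulus vertices gives a stable $\theta$-graph $G^{\rm st}$. By uniqueness of duals, $G$ is canonically isomorphic to a subdivision of $G^{\rm st}$, which gives a morphism $G^{\rm st}\to G$. Any morphism from a stable graph to $G$ is a contraction, whose target is again stable, followed by a subdivision. So it factors uniquely through $G^{\rm st}\to G$. Thus $\J_W\subset\G'_W$ has a right adjoint, and $B\G'_W\simeq B\J_W$.

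The graphs in $\coprod_W\G_W^{\rm ann}$ are polygons. Unlabelled polygons, with the morphisms of definition \ref{defn:graph}, form the opposite of the dihedral category, and forgetting labels is an opfibration in groupoids. The fiber over the $(n+1)$-gon is equivalent to the groupoid of cycles of $n+1$ composable morphisms in $\OO$. Contractions compose, subdivisions insert identities, and reflections reverse the cycle and take duals. So the underlying cyclic space is the cyclic nerve of $\OO$, whose realization is $LB\OO$ with the rotation action \cite[Section 7.3]{Lod}. The realization of a dihedral space has an $O(2)$-action, and its homotopy orbits are the homotopy colimit over the dihedral category \cite{FL}. This is the action meant in the introduction. By \cite{Tho} we get $\coprod_WB\G_W^{\rm ann}\simeq(LB\OO)_{hO(2)}$. The composite of a polygon is the mapping torus of its cycle, so $B\G_W^{\rm ann}\simeq T_W$.

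Finally, a closed surface with $\chi\le0$ contains a two-sided simple closed curve that bounds no disk, so $\G_W$ is non-empty.
\end{proof}

\subsection{Splitting the fiber sequences}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
The base of the fiber sequence in corollary \ref{cor:alld} is $2$-connected, so $B\PP\to B(\uB_2^\theta)$ is an isomorphism on $\pi_0$ and $\pi_1$. By proposition \ref{prop:positive} the composite
\[
B\PP\longrightarrow B(\uB_2^\theta)\longrightarrow\tau_{\le1}B(\uB_2^\theta)\simeq\Pi_\theta
\]
is an equivalence of infinite loop spaces. This splits the fiber sequence and proves the first formula of Theorem \ref{A}. The composite $B\PP^{\chi\le0}\to B(\uB_2^{\theta,\chi\le0})\to\Pi_\theta$ is then an equivalence as well. So the fiber sequence of Theorem \ref{E} for $\hB_2^{\theta,\chi\le0}$ also splits, and proposition \ref{prop:stable} identifies its base. This proves the first formula of Theorem \ref{C}.

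In both cases we have shown that $B\uC\simeq\Pi_\theta\times Q(Z)$ with $Z$ simply connected. Consider the first map $\tau_{\ge2}Q(\bigvee_WS^1)\to B\uC$ in theorem \ref{thm:St}(b), as a map of connective spectra. Its component in $\Pi_\theta$ is null because the source is $1$-connected. Its component in $Q(Z)$ is null because it factors through $Q(\bigvee_WS^1)$ and $\pi_1Q(Z)=0$. Its cofiber $B\C$ is therefore $B\uC\times\tau_{\ge3}Q(\bigvee_WS^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Everything except the last sentence is read off from Theorem \ref{A}. Let $W=\IR^2/\IZ^2$ carry the constant $\theta$-structure given by a frame $\xi$ of $\theta^*\gamma_2$ at the base point. Then $\tp W=\pi$. Any loop in $B_\theta$ lifts to a path of frames from $\xi$ to either $\xi$ or $\xi\circ\mathrm{diag}(1,-1)$. Together with the identity or the reflection of $W$, this path is a self-equivalence that acts on $\tp W$ by the given loop. Hence $K_W\cong\pi$.
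\end{proof}

\section{Comparison to tropical moduli spaces}\label{sec:tropical}

We finish by computing the rational homology of the spaces in Theorem \ref{C} for two classes of tangential structures.

\subsection{Finite structures and the curve complex}

\begin{proof}[Proof of Corollary \ref{D}]
Let $\Phi$ be the homotopy fiber of $B_\theta\to BSO(2)$. Its rational homology vanishes in degrees $1$ and $2$, so $\pi_1\Pi_\theta\otimes\IQ\cong H_2(B_\theta;\IQ)\cong\IQ$. This gives the class $\alpha$. The factor $\tau_{\ge3}Q(\bigvee S^2)$ is rationally trivial. So by Theorem \ref{C} it remains to find the rational homology of $B\J_W$ in genus at least $2$, and of $T_W$ in genus $1$. Every automorphism in $\OO$ is represented by a loop in $L\Phi$, so $\OO$ has finite automorphism groups. The same then holds for $\J_W$.

Let $g(W)\ge2$. Cutting $W$ along a simplex of $\mathrm C(W)$ gives an object of $\J_W$, and every object arises in this way up to isomorphism. A self-equivalence of $W$ that carries one curve system to another induces an isomorphism of the two $\theta$-graphs. Conversely, an isomorphism of $\theta$-graphs provides a $\theta$-annulus at each half-edge, such that corresponding pieces become equivalent once these annuli are attached. The two annuli at an edge cancel. So the equivalences glue to a self-equivalence of $W$ that induces the given bijection of curves. It follows that
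\[
\mathrm C(W)/\Mod(W)\cong\operatorname*{colim}_{G\in\J_W^{\rm op}}\Delta^{E(G)},
\]
where $\Delta^{E(G)}$ is the simplex spanned by the edges of $G$. The corresponding homotopy colimit is $B\J_W$.

As in \cite[Section 6]{Ste}, the two have the same rational homology. Indeed, the objects under $G$ are indexed, up to unique isomorphism, by the non-empty subsets of $E(G)$. Filtering by the number of edges, the comparison map is therefore given on filtration quotients by a wedge of maps
\[
(\Delta^{E(G)}/\partial\Delta^{E(G)})_{h\Aut(G)}\longrightarrow(\Delta^{E(G)}/\partial\Delta^{E(G)})/\Aut(G).
\]
These are rational homology isomorphisms, because $\Aut(G)$ is finite.

Let $g(W)=1$. The components of $LB\OO$ are classifying spaces of finite groups, so $(LB\OO)_{hO(2)}$ has the rational homology of $(\pi_0LB\OO)_{hO(2)}$. The elements of $\pi_0LB\OO$ are the conjugacy classes of automorphisms in $\OO$. By the same cutting and gluing argument, those with mapping torus $W$ correspond to the $\Mod(W)$-orbits of co-oriented essential curves. A reflection reverses the co-orientation. So the $O(2)$-orbits are the cusps $c$, and their stabilisers are the groups $O_c$.
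\end{proof}

\subsection{Simply connected backgrounds and Jacobians}

Consider oriented surfaces with a map to a simply connected space $X$, and put $A=H_2(X;\IZ)$. A closed connected surface $W$ is classified by its genus $g$ and its class $\beta\in A$.

\begin{prop}\label{prop:jac}
For $g\ge2$ the space $B\J_W$ is a homotopy colimit over $G\in\J_g$ of Eilenberg--MacLane spaces $K(H_1(G;A),1)$, and
\[
H_*(B\J_W;\IQ)\cong\bigoplus_{q\ge0}H_{*-q}\big(\J_g;\Lambda^qH_1(-;A\otimes\IQ)\big).
\]
\end{prop}
\begin{proof}
Every circle is isomorphic to one with the constant map to the base point. A connected bordism between such circles is determined by its genus and its class in $A$, and the class is additive under gluing. Every stable $\theta$-graph is isomorphic to one whose pairings have class $0$. Such a graph is an object $G\in\J_g$ together with a $0$-chain in $C_0(G;A)$ of total sum $\beta$. An isomorphism over $\id_G$ assigns opposite elements of $A$ to the two halves of each edge. So it is a $1$-chain, and it changes the $0$-chain by its boundary. Hence $\J_W\to\J_g$ is equivalent to an opfibration whose fibers are connected groupoids with automorphism groups $H_1(G;A)$. The first claim follows from \cite{Tho}.

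Replacing $A$ by $A\otimes\IQ$ does not change the rational homology of the fibers. They then have a base point that is natural in $G$, namely the $0$-chain that assigns $\beta\cdot\chi_v/(2-2g)$ to a vertex whose surface has Euler characteristic $\chi_v$. So the diagram is $G\mapsto BH_1(G;A\otimes\IQ)$. For a rational vector space $H$, the map $[h_1|\cdots|h_q]\mapsto h_1\wedge\dots\wedge h_q$ is a natural quasi-isomorphism from the rational bar complex of $H$ to $\Lambda^*H$ with zero differential. This gives the second claim.
\end{proof}

For $X=\mathbb{CP}^\infty$ the fiber over $G$ is equivalent to the Jacobian torus $H_1(G;\IR)/H_1(G;\IZ)$, as in the universal tropical Jacobian \cite{MMUV}.

\end{document}
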